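# A short proof of the weak L⁶ Strichartz estimate on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Fan, Guo, Guo and Luo proved that solutions of the Schrödinger equation on the circle satisfy a weak $L^6$ estimate with no loss. We give an elementary proof of about two pages, with an explicit constant. It uses no wave packets, pruning, Littlewood–Paley theory or interpolation. We cut the frequencies once into blocks of roughly equal $\ell^2$ mass, and we induct on the number of frequencies using the parallelogram law.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, $e(s)=e^{2\pi i s}$ and $s_+=\max(s,0)$. A *wave* with *spectrum* $S$ is a function
$$f(x,t)=\sum_{n\in S}a_n\,e(nx+n^2t),\qquad (x,t)\in\mathbb T^2,$$
where $S\subset\mathbb Z$ is finite and the $a_n$ are nonzero complex numbers. We write $\|\cdot\|$ for the $L^2(\mathbb T^2)$ norm, so $\|f\|^2=\sum|a_n|^2$. For $I\subset S$, we write $f_I$ for the part of the sum with $n\in I$. Integrals are over $\mathbb T^2$ unless a domain is shown.

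**Theorem 1** (Deng–Fan–Guo–Guo–Luo [4], with an unspecified constant). *For every wave $f$ and every $\alpha>0$,*
$$|\{|f|>\alpha\}|\le 2^{32}\,\alpha^{-6}\,\|f\|^6 .$$
*In particular $\|f\|_{L^{6,\infty}(\mathbb T^2)}\le 41\,\|a\|_{\ell^2}$, uniformly in $S$.*

Integrating in $\alpha$, and using $|f|\le(\#S)^{1/2}\|f\|$, gives the sharp estimates
$$\|f\|_{L^q}\le C_q\|f\|\quad(2<q<6),\qquad \|f\|_{L^6}\le C\,(\log(2+\#S))^{1/6}\|f\|. \tag{1}$$

### Previous results

For $S\subset[-M,M]$, Bourgain [1] showed that the best $L^6$ constant lies between $c(\log M)^{1/6}$ and $\exp(C\log M/\log\log M)$. He asked whether the first estimate in (1) holds. The high–low method of Guth, Maldague and Wang [7] gave the upper bound $(\log M)^{C}$. Guo, Li and Yung [6] improved this to $(\log M)^{2+\varepsilon}$ by working $p$-adically.

Theorem 1 and both estimates (1) were proved in [4]. Li and Yung [9] independently proved the second estimate in (1). Their reduction to a multilinear estimate is simpler than that of [4], but they note that it is not clear how to obtain Theorem 1 from it. Du [5] then proved a lossless weak $L^6$ decoupling inequality over $\mathbb R$, a Euclidean generalization of Theorem 1. The bound $(\log M)^{1/6}$ is also stated in an earlier preprint [3], whose proof I have not seen.

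### What is new

The contribution of this paper is the proof. It removes the two main technical components of the known arguments.

1. **There is no pruning.** The proofs in [4, 5, 9] truncate the function recursively at every scale. They must then control the Fourier support of the truncations, carry the discarded parts in a compensated square function, and bound its variance by summing over scales. Here the function is never truncated. We partition $S$ once, using only the numbers $|a_n|^2$ and the binary digits of $n$. The variance bound is one application of Parseval's identity.

2. **The passage from bilinear to linear is the parallelogram law.** In [4] this step uses a weak-type Littlewood–Paley inequality, vector-valued Lorentz interpolation and a summation over the tree of residue classes. Here we estimate $\int(|f|-1)_+^2$ instead of a weak norm, and a direct induction closes.

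The proof is self-contained and takes place on $\mathbb T^2$. It concerns exponential sums, and does not reprove the more general decoupling theorems of [5, 9]. Section 5, which is not needed for Theorem 1, gives a separate proof of the sharp bound $(\log M)^{1/6}$ in a few lines.

### Borrowed ideas

Stopping when a square function first becomes large, and then using local Córdoba–Fefferman orthogonality, is the scheme of [7]. The use of congruence classes in this scheme is from [6]. The fixed stopping threshold and the martingale structure are from [4, 9]. Those two papers also absorb an unbalanced term by induction, in the manner of Bourgain and Guth, and telescope powers of the mass. Section 4 does both in a different form.

Identity (2) below is Zygmund's $L^4$ argument [10], and (6) is Kolmogorov's maximal inequality. Proving a weak-type bound through a two-point inequality for a special function is in the spirit of Burkholder's method. Cells of equal mass are familiar from incidence geometry; see [2, 8] for recent uses of ordering and partitioning in additive energy problems.

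## 2. Two orthogonality facts

**Distinct differences.** For integers $n\ne m$, the vector $(n-m,n^2-m^2)$ determines $n-m$ and $n+m$, and hence $(n,m)$. So for any partition of $S$ into sets $I$, Parseval's identity gives
$$\int\Big(\sum_I|f_I|^2-\|f\|^2\Big)^2=\sum_I\ \sum_{\substack{n,m\in I\\ n\ne m}}|a_n|^2|a_m|^2. \tag{2}$$
For the same reason, $\|u\bar v\|=\|u\|\,\|v\|$ for waves $u,v$ with disjoint spectra.

**Distinct characters.** Let $H$ be a finite subgroup of $\mathbb T^2$ and $\chi$ a character of $H$. Say that $F$ *has character* $\chi$ if $F(z+h)=\chi(h)F(z)$ for all $z\in\mathbb T^2$ and $h\in H$. If $F,G$ have different characters $\chi,\chi'$, then they are orthogonal on every $H$-invariant measurable set $\Omega$. Indeed, the substitution $z\mapsto z+h$ shows that $\int_\Omega F\bar G$ equals $\chi(h)\overline{\chi'(h)}$ times itself.

## 3. The bilinear estimate

**Lemma 2.** *Let $u$ be a wave whose spectrum consists of even integers, and $v$ a wave whose spectrum consists of odd integers. Suppose $\|u\|=\|v\|=1$. Then for every $\beta>0$,*
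$$\int(|u|-\beta)_+^2\,(|v|-\beta)_+^2\le 2^9\beta^{-2}. \tag{3}$$

**Proof.** The left side is at most $\|u\bar v\|^2=1$, so we may assume $\beta\ge4$. Put $N=\lfloor\beta^2/16\rfloor$, so that $16N\le\beta^2\le32N$. It suffices to bound the left side by $16/N$.

Let $f=u+v$, with spectrum $S$ and coefficients $a_n$. Then $\|f\|^2=2$. Fix $J\ge1$ such that the elements of $S$ are distinct modulo $2^J$. For $1\le j\le J$, a *$j$-class* is a nonempty intersection of $S$ with a residue class modulo $2^j$.

**Step 1: cells.** Write $n\equiv\epsilon_0+2\epsilon_1+\dots+2^{J-1}\epsilon_{J-1}\pmod{2^J}$ with $\epsilon_i\in\{0,1\}$. Order $S$ lexicographically by $(\epsilon_0,\epsilon_1,\dots,\epsilon_{J-1})$, and call this order $\prec$. Every $j$-class is an interval for $\prec$, and the even elements come first.

Let $W(n)=\sum_{m\prec n}|a_m|^2$. This lies in $[0,1)$ for even $n\in S$ and in $[1,2)$ for odd $n\in S$. The *cells* are the nonempty level sets of $n\mapsto\lfloor NW(n)\rfloor$. They partition $S$ into at most $N$ intervals of even elements and at most $N$ intervals of odd elements.

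If $n$ lies in a cell $I$ with first element $n_0$, then
$$\sum_{m\in I,\ m\prec n}|a_m|^2=W(n)-W(n_0)<1/N .$$
Let $g=\sum_I|f_I|^2$, the sum being over cells. By (2),
$$\int(g-2)^2\le 2\sum_{n\in S}\frac{|a_n|^2}{N}=\frac4N. \tag{4}$$

**Step 2: stopping.** For $1\le j\le J$ define
$$g_j(x,t)=\sum_{I,R}|f_{I\cap R}(x,t)|^2=2^{-j}\sum_{k=0}^{2^j-1}g(x+k2^{-j},t), \tag{5}$$
where $I$ runs over cells and $R$ over $j$-classes. The two expressions agree because the average keeps exactly those terms $a_n\bar a_m$ of $g$ with $2^j\mid n-m$. We have $g_1=g$ and $g_J=2$. Also $g_j\le2g_{j+1}$, since a $j$-class is a union of at most two $(j+1)$-classes.

For $1\le j<J$ let
$$\Omega_j=\{g_j>4,\ \text{ and } g_i\le4\text{ for all }j<i\le J\},\qquad \Omega=\bigcup_j\Omega_j.$$
The sets $\Omega_j$ are disjoint, and $g_j\le8$ on $\Omega_j$.

Consider the group $H_j=\{(k/2^j,\ l/2^{j+1}):k,l\in\mathbb Z\}\subset\mathbb T^2$. Since $j\ge1$, the residue of $n$ modulo $2^j$ determines $n^2$ modulo $2^{j+1}$. Hence any wave with spectrum inside the class of $r$ modulo $2^j$ has, on $H_j$, the character
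$$\chi_r=e\big(rk/2^j+r^2l/2^{j+1}\big).$$
So $g_i$ is $H_j$-invariant for every $i\ge j$, and therefore so is $\Omega_j$.

By this invariance and (5), $\int_{\Omega_j}g=\int_{\Omega_j}g_j\ge4|\Omega_j|$. Sum over $j$ and use Cauchy–Schwarz and (4):
$$2|\Omega|\le\int_\Omega(g-2)\le|\Omega|^{1/2}\frac{2}{\sqrt N},\qquad\text{so}\qquad|\Omega|\le\frac1N. \tag{6}$$

Outside $\Omega$ we have $g\le4$, so $|u|^2\le Ng\le\beta^2$ and the integrand in (3) vanishes. By (6), it remains to prove that for each $j$,
$$\int_{\Omega_j}(|u|-\beta)_+^2(|v|-\beta)_+^2\le16\,|\Omega_j|. \tag{7}$$

**Step 3: few classes are cut.** Fix $j$. Call a $j$-class *whole* if it lies in a single cell, and *cut* otherwise. Let $u'$ be the sum of $f_R$ over the whole even $j$-classes, and $v'$ the sum over the whole odd ones.

A cut class that meets a cell $I$ is an interval not contained in $I$, so it contains the first or the last element of $I$. Thus each cell meets at most two cut classes. It follows that $u-u'$ is a sum of at most $2N$ of the functions $f_{I\cap R}$ in (5). By Cauchy–Schwarz,
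$$|u-u'|^2\le2Ng_j\le16N\le\beta^2\qquad\text{on }\Omega_j.$$
The same holds for $v-v'$. So the left side of (7) is at most $\int_{\Omega_j}|u'v'|^2$.

**Step 4: orthogonality.** Let $R$ and $R'$ be the $j$-classes of an even $r$ and an odd $s$. The product $f_Rf_{R'}$ has the character $\chi_r\chi_s$ on $H_j$. We claim that this character determines the pair $(R,R')$.

It determines $r+s$ modulo $2^j$ and $r^2+s^2$ modulo $2^{j+1}$. It therefore determines $2rs=(r+s)^2-(r^2+s^2)$ modulo $2^{j+1}$, and so the polynomial $(X-r)(X-s)$ modulo $2^j$. Odd numbers are invertible modulo $2^j$. Hence, modulo $2^j$, the only even root of this polynomial is $r$ and the only odd root is $s$. This proves the claim.

The products $f_Rf_{R'}$ are therefore pairwise orthogonal on $\Omega_j$. For each whole class $R$, the function $|f_R|^2$ is one of the terms of $g_j$. Hence
$$\int_{\Omega_j}|u'v'|^2=\int_{\Omega_j}\Big(\sum_{R\text{ whole, even}}|f_R|^2\Big)\Big(\sum_{R'\text{ whole, odd}}|f_{R'}|^2\Big)\le\int_{\Omega_j}\Big(\frac{g_j}{2}\Big)^2\le16\,|\Omega_j|.$$
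This proves (7), and with it the lemma. ∎

## 4. Proof of Theorem 1

Let $\Phi(z)=(|z|-1)_+^2$, the squared distance from $z\in\mathbb C$ to the closed unit disc. We prove that every wave satisfies
$$\int\Phi(f)\le K\|f\|^6,\qquad K=2^{26}. \tag{8}$$
Theorem 1 follows by applying (8) to $2f/\alpha$, since $\Phi(2f/\alpha)\ge1$ wherever $|f|>\alpha$.

**A two-point inequality.** For all $z,w\in\mathbb C$,
$$\frac{\Phi(z+w)+\Phi(z-w)}2\le\Phi(z)+\Phi(w)+|w|^2\,\mathbf 1_{|z|>1/2}+|z|^2\,\mathbf 1_{|w|>1/2}. \tag{9}$$
If $|z|,|w|\le1/2$, the left side is zero. Otherwise we may assume by symmetry that $|z|>1/2$. Let $z_0$ be the point of the disc nearest to $z$. Then $\Phi(z\pm w)\le|z-z_0\pm w|^2$. By the parallelogram law, the left side of (9) is at most $|z-z_0|^2+|w|^2=\Phi(z)+|w|^2$.

**The induction.** We prove (8) by induction on $\#S$. If $\#S\le1$, then $|f|$ is the constant $\|f\|$, and $\Phi(f)\le|f|^6$.

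Let $\#S\ge2$. We may assume that $S$ contains both even and odd numbers. To see this, pick $r\in S$ and let $d=\gcd\{n-r:n\in S\}$. Then
$$f(x,t)=e(rx+r^2t)\,\tilde f\big(d(x+2rt),\,d^2t\big),$$
where $\tilde f$ is the wave with spectrum $(S-r)/d$ and coefficients $\tilde a_k=a_{r+dk}$. This spectrum contains $0$ and an odd number. The change of variables is a surjective endomorphism of $\mathbb T^2$, so it preserves measure, and we may replace $f$ by $\tilde f$.

Write $f=u+v$, where $u$ carries the even frequencies and $v$ the odd ones. Put $A=\|u\|^2$ and $B=\|v\|^2$. Both $u$ and $v$ have fewer frequencies than $f$. The translation $x\mapsto x+\frac12$ turns $u+v$ into $u-v$, so $\int\Phi(u+v)=\int\Phi(u-v)$. By (9) and the induction hypothesis,
$$\int\Phi(f)\le KA^3+KB^3+\int_{\{|u|>1/2\}}|v|^2+\int_{\{|v|>1/2\}}|u|^2. \tag{10}$$

Let $E=\{|u|>1/2\}$. The induction hypothesis for $4u$ gives
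$$|E|\le\int\Phi(4u)\le2^{12}KA^3.$$
Put $U=u/\sqrt A$, $V=v/\sqrt B$ and $\beta=2^{-6}/\sqrt A$. On $E$ we have $|U|-\beta\ge1/(4\sqrt A)$, and therefore
$$|V|^2\le2\beta^2+2(|V|-\beta)_+^2\le2\beta^2+32A\,(|U|-\beta)_+^2(|V|-\beta)_+^2 .$$
Integrate over $E$ and apply Lemma 2 to $U$ and $V$:
$$\int_E|V|^2\le2\beta^2|E|+2^{14}A\beta^{-2}\le2KA^2+2^{26}A^2=3KA^2.$$

So the first integral on the right of (10) is at most $3KA^2B$. Lemma 2 is symmetric in its two factors, so the same argument bounds the second by $3KAB^2$. Hence
$$\int\Phi(f)\le K(A^3+3A^2B+3AB^2+B^3)=K(A+B)^3=K\|f\|^6 .$$
This proves (8) and Theorem 1. ∎

## 5. The sharp bound for an interval of frequencies

If one wants only the sharp $L^6$ bound for $S\subset[-M,M]$, residue classes modulo a prime can serve as the cells. Then no stopping time or induction is needed. The argument uses only Section 2 and Chebyshev's estimate: there is $c>0$ such that $\sum_{2<p<y}\log p\ge cy$ for all $y\ge4$, where the sum is over primes.

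**Proposition 3.** *There is an absolute constant $C$ such that every wave with $\|f\|=1$ satisfies*
$$\int|f|^6\le64+C\sum_{n\ne m}|a_n|^2|a_m|^2\log|n-m| .$$
*In particular, $\int|f|^6\le 64+C\log(2M)$ if $S\subset[-M,M]$ with $M\ge1$.*

**Proof.** Let $p$ be an odd prime, and let $g=\sum_R|f_R|^2$, where $R$ runs over the classes of $S$ modulo $p$. Then $|f|^2\le pg$, and $g$ is invariant under the group $H=\{(k/p,l/p):k,l\in\mathbb Z\}$.

If $R,R'$ are the classes of $r,s$, the character of $f_Rf_{R'}$ on $H$ determines $r+s$ and $r^2+s^2$ modulo $p$. It therefore determines the unordered pair $\{R,R'\}$. Expanding $f^2$, using orthogonality on $\{g>2\}$, and then using (2), we get
$$\int_{\{|f|^2>2p\}}|f|^4\le\int_{\{g>2\}}|f|^4\le2\int_{\{g>2\}}g^2\le8\int(g-1)^2=8\sum_{\substack{n\ne m\\ p\,\mid\, n-m}}|a_n|^2|a_m|^2 .$$
Multiply by $\log p$ and sum over odd primes. By Chebyshev's estimate, the left side becomes at least $\frac c2\int_{\{|f|^2\ge8\}}|f|^6$. On the right, use $\sum_{p\mid n-m}\log p\le\log|n-m|$. Finally, $\int_{\{|f|^2<8\}}|f|^6\le64\int|f|^2=64$. ∎

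## References

1. J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schrödinger equations*, Geom. Funct. Anal. 3 (1993), 107–156.
2. A. Cushman, C. Demeter and S. Wu, *Near optimal three-fold additive energy bound for points on convex curves*, arXiv:2608.12316.
3. P. Dai and Z. Guo, *Sharp Strichartz estimate for the 1D periodic Schrödinger equation*, arXiv:2604.25593.
4. Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, *Sharp Strichartz estimates on the one-dimensional torus*, arXiv:2609.18670.
5. J. Du, *Parabola decoupling inequalities with constant loss*, arXiv:2612.14426.
6. S. Guo, Z. K. Li and P.-L. Yung, *Improved discrete restriction for the parabola*, Math. Res. Lett. 30 (2023), 1375–1409.
7. L. Guth, D. Maldague and H. Wang, *Improved decoupling for the parabola*, J. Eur. Math. Soc. 26 (2024), 875–917.
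8. Y. Jing and S. Wu, *Near diagonal additive energy bound for points on algebraic surfaces*, arXiv:2608.14467.
9. Z. K. Li and P.-L. Yung, *An improved high-low method for the parabola*, arXiv:2609.33949.
10. A. Zygmund, *On Fourier coefficients and transforms of functions of two variables*, Studia Math. 50 (1974), 189–201.
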